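\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{Mthm}{Theorem}
\theoremstyle{definition}
\newtheorem*{conj}{Conjecture}
\newtheorem{Defn}[thm]{Definition}
\newtheorem{Ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\wk}{\widetilde{k}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\ps}{{\mathfrak{p}^{\ast}}}
\newcommand{\PP}{\mathfrak{P}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Capit}{Cap}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\chr}{char}

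\title[Capitulation and Greenberg's generalized conjecture]
{Capitulation and Greenberg's generalized conjecture for imaginary quadratic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p$ be an odd prime, $k$ an imaginary quadratic field and $\wk$ its $\Z_p^2$-extension. We prove that the unramified Iwasawa module of $\wk$ has a non-trivial pseudo-null submodule if and only if some non-trivial ideal class of one explicit number field capitulates in $\wk$. The prime $p$ may be split, inert or ramified. For split $p$ we deduce Murakami's theorem on the weak form of Greenberg's generalized conjecture without its square-free hypothesis. Its hypothesis on a $\lambda$-invariant is weakened, and is removed when a simple congruence holds. Under that hypothesis we also obtain the full conjecture, provided that finitely many explicit polynomials in $p$-adic logarithms do not vanish. Their non-vanishing follows from the algebraic independence of $p$-adic logarithms, of which a proof has recently been announced.
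\end{abstract}

\maketitle

\section{Introduction}\label{In}

Throughout, $p$ is an odd prime and $k$ is an imaginary quadratic field. The composite $\wk$ of all $\Z_p$-extensions of $k$ has Galois group $G\cong\Z_p^2$ over $k$. For a field $M$ with $k\subset M\subset\wk$, let $L_M$ be its maximal unramified abelian pro-$p$ extension, and put $X_M=\Gal(L_M/M)$. The Iwasawa module $X=X_{\wk}$ is finitely generated and torsion over $\Lambda=\Z_p[[G]]$ (\cite{Gr73}). Greenberg \cite[Conjecture 3.5]{Gr01} predicted that it is small.

\begin{conj}[GGC]
The $\Lambda$-module $X$ is pseudo-null.
\end{conj}

The following consequence was singled out by Wingberg \cite{Wi} and, for totally real fields, by Nguyen Quang Do \cite{Ng}.

\begin{conj}[Weak GGC]
If $X\neq0$, then $X$ has a non-trivial pseudo-null submodule.
\end{conj}

Suppose for the moment that $p=\p\ps$ splits in $k$. Let $N_\infty$ be the $\Z_p$-extension of $k$ unramified outside $\p$, and let $D_\p\subset G$ be the decomposition group of $\p$. Murakami calls $k$ \emph{$p$-split $p$-rational} when $k\neq\wk^{D_\p}\subset L_k\subset\wk$, and he proves the following.

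\begin{Mthm}[{\cite[Theorem 1.1]{Mu}}]
Suppose that $p$ splits and that $k$ is not $p$-split $p$-rational. Weak GGC holds if
\begin{itemize}
\item[(i)] $\lambda(N_\infty/k)=0$, and
\item[(ii)] the characteristic polynomial of $X_{k_\infty^c}$ is square-free, where $k_\infty^c$ is the cyclotomic $\Z_p$-extension of $k$.
\end{itemize}
\end{Mthm}

Our first theorem is a necessary and sufficient condition, valid for every $k$ and every odd $p$. Let $A_M$ be the $p$-part of the ideal class group of $M$, and put
\[
\Capit(M)=\ker(A_M\to A_{\wk}).
\]
Put $K_0=L_k\cap\wk$, and let $K_n$ be the subfield of $\wk$ with $\Gal(K_n/K_0)\cong(\Z/p^n\Z)^2$.

\begin{thm}\label{main}
The following conditions are equivalent:
\begin{itemize}
\item[(1)] $X$ has a non-trivial pseudo-null submodule;
\item[(2)] $\Capit(K_1)\neq0$;
\item[(3)] $\Capit(K_n)\neq0$ for some $n\geq0$.
\end{itemize}
\end{thm}

One cannot replace $K_1$ by $K_0$ (Example \ref{ex}). The next theorem gives conditions which are easier to test. If $p$ splits, let $m$ be the order of $\p$ in the ideal class group, and write $\p^m=(\pi)$. In all cases, let $F$ be the largest subfield of $\wk$ in which all primes of $k$ above $p$ split completely. Then $F\subset K_0$, and $F/k$ is cyclic. To each character $\chi\ne1$ of $\Gal(F/k)$ we attach a number $R(\chi)$, which is an explicit polynomial in $p$-adic logarithms of $p$-units of $F$ (Definition \ref{reg}).

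\begin{thm}\label{base}
Each of the following conditions implies that $X$ has a non-trivial pseudo-null submodule:
\begin{itemize}
\item[(a)] $p$ splits in $k$ and $\pi^{p-1}\equiv1 \pmod{\ps^2}$;
\item[(b)] $\#\Capit(k)>[K_0:k]$;
\item[(c)] $R(\chi)\neq0$ for some character $\chi\neq1$ of $\Gal(F/k)$.
\end{itemize}
Conversely, if $F=k$ and $X$ has a non-trivial pseudo-null submodule, then {\rm(a)} or {\rm(b)} holds.
\end{thm}

Hilbert's Theorem 94 gives $\#\Capit(k)\geq[K_0:k]$. Thus (b) asks for a single further class to capitulate somewhere in $\wk$, whereas (i) makes all of $A_k$ capitulate in $N_\infty$.

\begin{cor}\label{corMu}
Suppose that $p$ splits in $k$. Murakami's theorem holds without {\rm(ii)}. If $D_\p$ is not normal in $\Gal(\wk/\Q)$, it holds without either {\rm(i)} or {\rm(ii)}.
\end{cor}

If we keep the whole of (i), we can reach GGC itself.

\begin{thm}\label{GGC1}
If $p$ splits in $k$, assume that $\lambda(N_\infty/k)=0$. If $p$ does not split, assume that $A_k$ capitulates in some $\Z_p$-extension of $k$. If $R(\chi)\neq0$ for every character $\chi\neq1$ of $\Gal(F/k)$, then GGC holds for $p$ and $k$.
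\end{thm}

The numbers $R(\chi)$ can also be avoided. For split $p$, let $H$ be the extension of $K_0$ of degree $p$ in $\wk$ which is unramified above $\p$, and put $H_\infty=HN_\infty$. Let $h(T)$ be the characteristic polynomial of $X_{k_\infty^c}$; it is divisible by $T$.

\begin{thm}\label{GGC2}
Suppose that $p$ splits in $k$ and that $\lambda(N_\infty/k)=0$. Then GGC holds for $p$ and $k$ in each of the following cases:
\begin{itemize}
\item[(1)] $\lambda(H_\infty/H)<(p-1)^2$;
\item[(2)] $\ord_p g(0)>\ord_p[F:k]$ for every monic irreducible factor $g\in\Z_p[T]$ of $h(T)/T$.
\end{itemize}
In particular, $\lambda(H_\infty/H)=0$ alone implies GGC.
\end{thm}

In \cite[Theorem 1.2]{Mu} the hypothesis $\lambda(H_\infty/H)=0$ gives weak GGC, and only for $p$-split $p$-rational fields.

We show in Proposition \ref{AIreg} that $R(\chi)$ never vanishes under the following conjecture, also called the weak $p$-adic Schanuel conjecture.

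\begin{conj}[AI]
If $\alpha_1,\dots,\alpha_r\in\overline{\Q}_p$ are $p$-adic units which are algebraic over $\Q$, and the $\log_p\alpha_i$ are linearly independent over $\Q$, then the $\log_p\alpha_i$ are algebraically independent over $\Q$.
\end{conj}

A proof of (AI) has been announced by OpenAI \cite[Theorem 1.1]{OAI}. We know of this through \cite[\S3]{An} and have not checked the proof, so we keep (AI) as a hypothesis. None of the results stated above depends on it.

\begin{cor}\label{corAI}
Assume {\rm(AI)}.
\begin{itemize}
\item[(1)] If $p$ splits in $k$ and $\lambda(N_\infty/k)=0$, then GGC holds.
\item[(2)] If some prime of $k$ above $p$ decomposes in $\wk$, then weak GGC holds.
\item[(3)] Weak GGC fails if and only if $F=k$, condition {\rm(a)} does not hold, and $\#\Capit(k)=[K_0:k]<\#A_k$.
\end{itemize}
\end{cor}

We have not been able to exclude the situation in (3). Thus we do not prove weak GGC for all imaginary quadratic fields, even under (AI).

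The closest earlier results are the following. Ozaki \cite{Oz95} related capitulation in a $\Z_p$-extension to finite submodules of its Iwasawa module. Criteria of this kind at the bottom layer were given by Fujii \cite{Fu20} and Yanagisawa \cite{Ya}. For $\Z_p^d$-extensions with a single prime above $p$, assumed totally ramified, Fujii \cite{Fu24} proved that a non-trivial pseudo-null submodule causes capitulation at some finite level. He proved the converse when the $p$-class group of the base field is cyclic; see Lim \cite{Lim} for $K$-groups. For $\wk/k$, Theorem \ref{main} removes these hypotheses and fixes the level. The congruence (a) is the one in the criterion of Gold \cite{Go} and Sands \cite{Sa} for $\lambda(k_\infty^c/k)\geq2$.

As for GGC, Minardi \cite{Mi} proved it when $A_k=0$. Ozaki \cite{Oz01} proved it under (i) when a prime above $p$ does not split in $N_\infty$. We follow their method of descending to one $\Z_p$-extension. For $F=k$, Theorem \ref{GGC1} is close to their results, and its point is the case $F\neq k$. The numbers $R(\chi)$, and the first-order deformation which produces them, are modelled on the $\cL$-invariants at trivial zeros of Katz $p$-adic $L$-functions (\cite{BD,CH}).

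Our proofs rest on two observations. First, if $X$ has no non-trivial pseudo-null submodule, then one can climb from $K_n$ to $\wk$ along $\Z_p$-extensions whose Iwasawa modules have no non-trivial finite submodule. For split $p$ this uses a theorem of Fujii \cite{Fu14}, as does \cite{Mu}. Second, the characters of finite order in the support of $X$ can be listed exactly.

Section \ref{Pre} collects known facts. Section \ref{Dec} treats the decomposition of $p$, the characters of finite order and the numbers $R(\chi)$. Theorems \ref{main} and \ref{base} are proved in Sections \ref{P1} and \ref{P2}, and the results on GGC in Section \ref{P3}. Section \ref{Exs} gives an infinite family of examples for each $p$.

\section{Preliminary}\label{Pre}

\subsection{}
Let $k_\infty^a$ be the anticyclotomic $\Z_p$-extension of $k$. Choose topological generators $\sigma$ of $\Gal(\wk/k_\infty^c)$ and $\tau$ of $\Gal(\wk/k_\infty^a)$. Then $\Lambda=\Z_p[[S,T]]$ with $S=\sigma-1$ and $T=\tau-1$. We fix a generator $f$ of the characteristic ideal $\chr_\Lambda X$. GGC says that $f$ is a unit.

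Brackets $\langle\ \rangle$ denote closed subgroups. We put $\nu_n(\gamma)=1+\gamma+\dots+\gamma^{p^n-1}$, and write $Z[\theta]$ for the kernel of $\theta$ on a module $Z$. A finitely generated $\Lambda$-module is pseudo-null if and only if its support has dimension at most one. We use three standard facts.

\begin{itemize}
\item[(M1)] Let $Z$ be a finitely generated torsion $\Z_p[[\Gamma]]$-module, where $\Gamma\cong\Z_p$. If $Z/\theta Z$ is finite, then so is $Z[\theta]$.
\item[(M2)] A torsion module over $\Lambda$ or $\Z_p[[\Gamma]]$ which is presented by a square matrix has projective dimension at most one. Hence it has no non-trivial pseudo-null submodule.
\item[(M3)] Let $\Omega$ be a quotient of $\Lambda$ which is a regular local ring. Let $Z$ be a finitely generated torsion $\Lambda$-module such that $Z\otimes_\Lambda\Omega$ is $\Omega$-torsion. Then the image of $\chr_\Lambda Z$ divides $\chr_\Omega(Z\otimes_\Lambda\Omega)$.
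\end{itemize}
The last one holds because the characteristic ideal is the smallest principal ideal containing the Fitting ideal, and Fitting ideals commute with base change.

\subsection{}
For a number field $M$ we identify $A_M$ with $X_M$. Restriction of automorphisms then corresponds to the norm. For a Galois extension $M'/M$, the norm $A_{M'}\to A_M$ followed by the lifting map $A_M\to A_{M'}$ is $\sum_{g\in\Gal(M'/M)}g$.

\begin{lem}\label{Zp}
Let $M_\infty/M_0$ be a $\Z_p$-extension with layers $M_n$ and generator $\gamma$. Suppose that the set of ramified primes is finite and non-empty, and that all of them are totally ramified. Put $W=\ker(X_{M_\infty}\to X_{M_0})$.
\begin{itemize}
\item[(1)] The map $X_{M_\infty}\to X_{M_n}$ is surjective with kernel $\nu_n(\gamma)W$.
\item[(2)] {\rm(\cite{Oz95})} If $M_0$ is a number field and $X_{M_\infty}$ has no non-trivial finite submodule, then $A_{M_n}\to A_{M_r}$ is injective for all $r\geq n$.
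\end{itemize}
\end{lem}

\begin{proof}
Part (1) is \cite[Lemmas 13.15 and 13.18]{Wa}, whose proofs do not use that $M_0$ has finite degree. In (2), the lifting map is induced by $\theta=\nu_r(\gamma)/\nu_n(\gamma)$. By (1) and (M1), $\theta$ is injective on $X_{M_\infty}$. So $\theta\xi\in\nu_r(\gamma)W$ implies $\xi\in\nu_n(\gamma)W$.
\end{proof}

For a prime $v\mid p$ of $k$, let $M_v(M)$ be the maximal abelian pro-$p$ extension of $M$ unramified outside the primes above $v$. We quote the following results.

\begin{thm}\label{known}
\begin{itemize}
\item[(1)] {\rm(\cite{FW}, \cite[Corollary 13.29]{Wa})} $X_{k_\infty^c}$ is a free $\Z_p$-module of finite rank.
\item[(2)] {\rm(Brumer \cite{Br})} Let $M/k$ be finite abelian, and let $v\mid p$ be a prime of $k$. The map from $\mathcal{O}_M^\times\otimes\Z_p$ to the product of the principal unit groups at the primes above $v$ has finite kernel.
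\end{itemize}
Suppose now that $p$ splits in $k$.
\begin{itemize}
\item[(3)] {\rm(Greenberg \cite[end of \S4]{Gr78}; see also \cite[\S1]{OV})} Let $M/k$ be finite abelian, and put $M_\infty=MN_\infty$. Then $\Gal(M_\p(M_\infty)/M_\infty)$ is a finitely generated torsion $\Z_p[[\Gal(M_\infty/M)]]$-module with no non-trivial finite submodule.
\item[(4)] {\rm(Fujii \cite[Theorem 2]{Fu14}; also proved in \cite[\S3]{Mu})} $X$ has no non-trivial pseudo-null submodule if and only if $M_\p(\wk)=L_{\wk}$.
\item[(5)] {\rm(\cite{Gi,Sch,OV})} $\mu(N_\infty/k)=0$.
\end{itemize}
Statements {\rm(3)--(5)} also hold with $\p$ and $\ps$ interchanged.
\end{thm}

\subsection{}
For $k\subset M\subset\wk$, let $X'_M$ be the quotient of $X_M$ by the decomposition groups of the primes above $p$. Put
\[
Y_M=\varprojlim H^2(\mathcal{O}_{M'}[1/p],\Z_p(1)),\qquad Y=Y_{\wk}.
\]
The limit is taken under corestriction, over the finite extensions $M'$ of $k$ in $M$. We shall see below that $\wk$ has only finitely many primes above $p$. The Kummer sequence and the invariants of the Brauer group give an exact sequence
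\begin{equation}\label{H2}
0\to X'_M\to Y_M\to\bigoplus_{w\mid p}\Z_p\xrightarrow{\ \mathrm{sum}\ }\Z_p\to0,
\end{equation}
where $w$ runs over the primes of $M$. The Galois group of the maximal extension of $k$ unramified outside $p$ has $p$-cohomological dimension at most two. Hence corestriction induces an isomorphism from the coinvariants (\cite[(8.3.18), (3.3.11)]{NSW}):
\begin{equation}\label{desc}
Y_{\Gal(\wk/M)}\cong Y_M .
\end{equation}

\section{The decomposition of the prime $p$}\label{Dec}

\subsection{Inertia and decomposition groups}
For a prime $v\mid p$ of $k$, let $I_v\subset D_v\subset G$ be the inertia and decomposition groups. Let $\rec_v\colon k_v^\times\to G$ be the reciprocity map and $U_v$ the group of principal units. Put $G_0=\Gal(\wk/K_0)$ and $p^s=[K_0:k]$. Complex conjugation acts on $A_k$ as $-1$. So $K_0\subset k_\infty^a$ and $G_0=\langle\sigma^{p^s},\tau\rangle$. By class field theory, $\prod_{v\mid p}U_v\to G$ has finite kernel and image $G_0$.

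Suppose that $p$ splits. Then $U_v\cong I_v\cong\Z_p$ and $G_0=I_\p\times I_\ps$. We choose generators $x$ of $I_\p$ and $y$ of $I_\ps$. The reciprocity law gives
\begin{equation}\label{recpi}
\rec_\p(\pi)=\rec_\ps(\pi)^{-1},
\end{equation}
and this is a non-trivial element of $D_\p\cap I_\ps$. Hence $D_\p$ is open in $G$, and so is $D_\ps$. The localizations of $\wk$ above $p$ are therefore the maximal abelian pro-$p$ extension of $\Q_p$, whose Galois group is $\Z_p^2$. In particular, all primes above $p$ split completely in $L_{\wk}/\wk$.

Suppose that $p$ does not split, and let $\p$ be the prime above it. Since $\p^2$ is principal, $\p$ splits completely in $L_k$. Hence $I_\p=D_\p=G_0$ and $F=K_0$. In this case we put $x=\tau$ and $y=\sigma^{p^s}$. The kernel of $X\to X'_{\wk}$ is finitely generated over $\Z_p$, hence pseudo-null. So $X$, $X'_{\wk}$ and $Y$ have the same characteristic ideal.

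In both cases $G_0=\langle x\rangle\times\langle y\rangle$, and each $I_v$ is $\langle x\rangle$, $\langle y\rangle$ or $G_0$. For $0\leq a,b\leq\infty$, let $K_{a,b}$ be the fixed field of $\langle x^{p^a},y^{p^b}\rangle$, where $x^{p^\infty}=y^{p^\infty}=1$. Then $K_n=K_{n,n}$, and Lemma \ref{Zp} applies to all the extensions $K_{\infty,b}/K_{0,b}$ and $K_{a,\infty}/K_{a,0}$. If $p$ splits, then $K_{\infty,0}=N_\infty$, $K_{0,1}=H$ and $K_{\infty,1}=H_\infty$.

\begin{lem}[{cf.\ \cite[Lemma 1]{Oz01}}]\label{cyc}
The map $X/SX\to X_{k_\infty^c}$ is injective. Its cokernel is $\Gal(\wk/k_\infty^c)\cong\Z_p$ if $p$ splits, and has order $p^s$ otherwise. In particular, $X/SX$ is a free $\Z_p$-module of finite rank.
\end{lem}

\begin{proof}
Let $M$ be the maximal abelian extension of $k_\infty^c$ in $L_{\wk}$, so that $\Gal(M/\wk)=X/SX$. If $p$ splits, then $\wk/k_\infty^c$ is unramified and $M=L_{k_\infty^c}$. Otherwise $k_\infty^c$ has one prime above $p$. Its inertia group in $\Gal(M/k_\infty^c)$ has fixed field $L_{k_\infty^c}$ and maps isomorphically onto $\langle\sigma^{p^s}\rangle$. The last assertion follows from Theorem \ref{known}(1).
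\end{proof}

\subsection{Characters of finite order}
Let $\chi\colon G\to\overline{\Q}_p^\times$ be a character of finite order. Let $k_\chi$ be the fixed field of its kernel, and put $E=\Q_p(\chi)$. We extend $\chi$ to a ring homomorphism $\Lambda\to E$, with kernel $\q_\chi$. For a finitely generated $\Lambda$-module $Z$, put $Z(\chi)=Z\otimes_{\Lambda,\chi}E$. Then $Z(\chi)\neq0$ if and only if $\q_\chi\in\Supp Z$.

\begin{lem}\label{cchi}
Let $\chi\neq1$. Consider the continuous homomorphisms $c\colon\Gal(\overline{k}/k_\chi)\to E$ which are unramified outside $p$ and satisfy
\[
c(gg'g^{-1})=\chi(g)c(g')\qquad(g\in\Gal(\overline{k}/k),\ g'\in\Gal(\overline{k}/k_\chi)).
\]
They form a one-dimensional $E$-vector space. Let $c\neq0$ be such a homomorphism, let $C_\chi$ be the fixed field of its kernel, and let $v\mid p$ be a prime of $k$. Then $c$ is ramified above $v$. Moreover, $C_\chi\wk/\wk$ is unramified above $v$ if and only if $\chi(D_v)=1$.
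\end{lem}

\begin{proof}
Put $\Delta=\Gal(k_\chi/k)$. Let $\mathcal{U}_v$ be the product of the principal unit groups of $k_\chi$ at the primes above $v$. By class field theory, the space in question consists of the $\Delta$-homomorphisms $\prod_v\mathcal{U}_v\to E$ which kill the global units, where $\Delta$ acts on $E$ by $\chi$. The character $\chi$ occurs $[k_v:\Q_p]$ times in $\mathcal{U}_v$ and once in the global units. So Theorem \ref{known}(2) shows that the dimension is one. It also shows that a non-zero $c$ cannot vanish on any $\mathcal{U}_v$.

Suppose that $\chi(D_v)=1$. Then $v$ splits completely in $k_\chi$. So an inertia group above $v$ in $\Gal(C_\chi\wk/\wk)$ is a quotient of the finite group $\ker(U_v\to G)$. It is trivial, because $\Gal(C_\chi\wk/\wk)$ is torsion-free.

Conversely, suppose that $C_\chi\wk/\wk$ is unramified above $v$. Any inertia group $I$ above $v$ in $\Gal(C_\chi\wk/k)$ then injects into the abelian group $G$. Hence the corresponding decomposition group $D$ centralizes $I$. Thus $c(g')=\chi(g)c(g')$ for $g\in D$ and $g'\in I\cap\ker\chi$. Since $c$ is ramified above $v$, we get $\chi(D_v)=1$.
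\end{proof}

Put $\cG=\Gal(L_{\wk}/k)$. Let $B$ be $E$ or $E[t]/(t^2)$. Let $\psi\colon G\to B^\times$ be a continuous character such that $\psi(g_0)-1$ is a unit for some $g_0\in\cG$, and let $\Lambda$ act on $B$ through $\psi$. Then every $\Lambda$-homomorphism $\varphi\colon X\to B$ extends to a continuous $1$-cocycle on $\cG$, namely
\begin{equation}\label{cocycle}
g\longmapsto(\psi(g_0)-1)^{-1}\varphi(g_0gg_0^{-1}g^{-1}).
\end{equation}

\begin{prop}\label{supp}
If $\chi$ is a non-trivial character of $\Gal(F/k)$, then $\dim_EX(\chi)=1$. For every other character $\chi$ of finite order, $X(\chi)=0$.
\end{prop}

\begin{proof}
Let $\chi\neq1$. The dual of $X(\chi)$ is $\Hom_\Lambda(X,E)$. By \eqref{cocycle}, each element of it extends to a homomorphism $c$ as in Lemma \ref{cchi} which factors through $\Gal(L_{\wk}/k_\chi)$. Conversely, a non-zero $c$ of this kind is non-zero on $X$, since $G$ is abelian and $\chi\neq1$. So $X(\chi)$ has dimension one if $C_\chi\subset L_{\wk}$, and is zero otherwise. By Lemma \ref{cchi}, the first case occurs exactly when $\chi$ is trivial on every $D_v$.

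It remains to show that $X_G$ is finite. If $p$ does not split, then $X_{k_\infty^c}/TX_{k_\infty^c}=A_k$, and Lemma \ref{cyc} gives the result. If $p$ splits, consider the central extension $\cG/(S,T)X$ of $G$ by $X_G$. A decomposition group above $\p$ maps isomorphically onto the open subgroup $D_\p$. So the commutator map $\bigwedge^2G\to X_G$ has finite image. Its cokernel is $\Gal(M/\wk)$, where $M$ is the maximal abelian extension of $k$ in $L_{\wk}$. This group is finite by class field theory.
\end{proof}

\subsection{The numbers $R(\chi)$}
Suppose that $F\neq k$, and put $\Delta=\Gal(F/k)$. The group $\Gal(F/\Q)$ is dihedral. Fix an embedding $\iota_1\colon F\to\overline{\Q}_p$ which induces a prime $\PP_1$ above $\p$. Fix $\rho\in\Gal(F/\Q)\setminus\Delta$, with $\rho\PP_1=\PP_1$ if $p$ does not split. Put $\iota_2=\iota_1\rho$, and let $\PP_2$ be the prime which it induces.

Let $\log_p$ be the logarithm with $\log_pp=0$. If $p$ splits, put
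\[
\cL=\frac{\log_p\iota_1(\pi)}{m},\qquad \Log=\log_p-\cL\ord_p .
\]
We have $\log_p\iota_2(\pi)=-m\cL$. Since $\iota_2(\pi)$ is a unit of infinite order, $\cL\neq0$. If $p$ does not split, put $\Log=\log_p$.

Put $\mathcal{V}=\mathcal{O}_F[1/p]^\times\otimes\Q$. Choose $\varpi_j\in\mathcal{V}$ with divisor $\PP_j$. Choose a unit $\varepsilon$ whose $\Delta$-conjugates generate a subgroup of finite index in $\mathcal{O}_F^\times$. Everything below holds for any such choices.

\begin{Defn}\label{reg}
For a character $\chi\neq1$ of $\Delta$ and $\xi\in\mathcal{V}$, put
\[
l_j(\xi)=\sum_{g\in\Delta}\chi(g)^{-1}\Log\iota_j(g\xi),\qquad
d(\xi)=l_1(\varepsilon)l_2(\xi)-l_2(\varepsilon)l_1(\xi).
\]
We define
\[
R(\chi)=
\begin{cases}
d(\varpi_1)d(\varpi_2)+\cL^2\,l_1(\varepsilon)l_2(\varepsilon)&\text{if $p$ splits in $k$},\\
d(\varpi_1)&\text{otherwise}.
\end{cases}
\]
\end{Defn}

\begin{prop}\label{zero}
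Let $\chi$ be a character of $G$ of finite order with $\chi(f)=0$. Then $\chi$ is a non-trivial character of $\Gal(F/k)$, and $R(\chi)=0$.
\end{prop}

\begin{proof}
We have $\q_\chi\in\Supp X$, so the first assertion follows from Proposition \ref{supp}. For $c\neq0$ as in Lemma \ref{cchi}, let $c_j\colon F_{\PP_j}^\times\to E$ be its composite with the local reciprocity map. Then $c_j\neq0$. The reciprocity law for $F$ and the equivariance of $c$ give
\begin{equation}\label{recip}
\sum_j\sum_{g\in\Delta}\chi(g)^{-1}c_j(g\xi)=0\qquad(\xi\in\mathcal{V}).
\end{equation}
Here $j\in\{1,2\}$ if $p$ splits, and $j=1$ otherwise.

\emph{Non-split case.} Since $f$ generates $\chr_\Lambda X'_{\wk}$, we have $X'_{\wk}(\chi)\neq0$. So $c$ kills the decomposition groups above $p$ in $X$, and $c_1$ vanishes on the kernel of $\rec_\p\colon k_\p^\times\to G$. The reciprocity law for $k$ gives $\rec_\p(p)=1$. Hence $c_1(p)=0$, and
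\[
c_1=u_1\log_p\circ\,\iota_1+u_2\log_p\circ\,\iota_2
\]
for some non-zero $(u_1,u_2)\in\overline{\Q}_p^2$. By \eqref{recip}, $u_1l_1+u_2l_2=0$ on $\mathcal{V}$. Thus $d(\varpi_1)=0$.

\emph{Split case.} Let $f_1$ be an irreducible factor of $f$ with $\chi(f_1)=0$, and put $B=E[t]/(t^2)$. A continuous homomorphism $\ell\colon G\to E$ gives a character $\psi=\chi\cdot(1+t\ell)$ with values in $B^\times$. The value $\psi(f_1)\in tE$ is linear in $\ell$, and the $\ell$ form a space of dimension two. So we may choose $\ell\neq0$ with $\psi(f_1)=0$.

By Proposition \ref{supp} and Nakayama's lemma, the localization of $X$ at $\q_\chi$ is isomorphic to $\Lambda_{\q_\chi}/\mathfrak{a}$, where $\mathfrak{a}$ is generated by $\mathrm{Ann}_\Lambda X\subset f_1\Lambda$. The map $\psi$ extends to $\Lambda_{\q_\chi}$ and kills $\mathfrak{a}$. We obtain a $\Lambda$-homomorphism $X\to B$ which is non-zero modulo $t$. Extend it to a cocycle $\widetilde{c}$ on $\cG$ by \eqref{cocycle}. We may take $c=\widetilde{c}\bmod t$ on the kernel of $\chi$.

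A decomposition group $D\subset\cG$ above $p$ is abelian, and $\chi(D)=1$. For $g,g'\in D$, the identity $\widetilde{c}(gg')=\widetilde{c}(g'g)$ therefore reads
\[
\ell(g)c(g')=\ell(g')c(g).
\]
The image of $D$ in $G$ is open, so $\ell|_D\neq0$. Hence $c|_D$ is a multiple of $\ell|_D$. Identify $F_{\PP_1}=k_\p$ and $F_{\PP_2}=k_\ps$ with $\Q_p$ through $\iota_1$ and $\iota_2$. Put $\ell_1=\ell\circ\rec_\p$ and $\ell_2=\ell\circ\rec_\ps$. We have shown that $c_j=\alpha_j\ell_j$ with $\alpha_j\in E^\times$.

Write $\ell_j=u_j\log_p+w_j\ord_p$. The reciprocity law for $k$, applied to $p$ and to $\pi$, gives $w_1=-w_2=(u_2-u_1)\cL$. So $(u_1,u_2)\neq(0,0)$, and
\[
\ell_1=u_1\Log+u_2\cL\ord_p,\qquad \ell_2=u_2\Log+u_1\cL\ord_p .
\]
Put $a_j=\alpha_ju_j$. Taking $\xi=\varepsilon,\varpi_1,\varpi_2$ in \eqref{recip}, we get
\begin{align*}
a_1l_1(\varepsilon)+a_2l_2(\varepsilon)&=0,\\
a_1l_1(\varpi_1)+a_2l_2(\varpi_1)&=-\alpha_1u_2\cL,\\
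a_1l_1(\varpi_2)+a_2l_2(\varpi_2)&=-\alpha_2u_1\cL.
\end{align*}
Since $(a_1,a_2)\neq(0,0)$, the first equation gives $(l_1(\varepsilon),l_2(\varepsilon))=\kappa(a_2,-a_1)$ for some $\kappa$. The other two then give $d(\varpi_1)=-\kappa\alpha_1u_2\cL$ and $d(\varpi_2)=-\kappa\alpha_2u_1\cL$. Therefore $R(\chi)=\kappa^2\cL^2(a_1a_2-a_1a_2)=0$.
\end{proof}

\begin{prop}\label{AIreg}
If {\rm(AI)} holds, then $R(\chi)\neq0$ for every character $\chi\neq1$ of $\Delta$.
\end{prop}

\begin{proof}
The kernel $\mathcal{V}_0$ of $\Log\circ\,\iota_1$ on $\mathcal{V}$ is spanned by $\pi$ if $p$ splits, and by $p$ otherwise. Every value of this map is a rational multiple of the logarithm of an algebraic $p$-adic unit. By (AI), the symmetric algebra of $(\mathcal{V}/\mathcal{V}_0)\otimes\overline{\Q}$ therefore embeds in $\overline{\Q}_p$.

The number $l_1(\xi)$ is the image of $\xi_\chi=\sum_g g\xi\otimes\chi(g)^{-1}$, which lies in the $\chi$-eigenspace for $\Delta$. The number $l_2(\xi)$ is the image of $\rho\xi_\chi$, which lies in the $\chi^{-1}$-eigenspace. The characters $1,\chi,\chi^{-1}$ are distinct, and $\Delta$ fixes $\mathcal{V}_0$. We have $\varepsilon_\chi\neq0$. Also $(\varpi_1)_\chi$ is independent of $\varepsilon_\chi$, because its divisor is non-zero.

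If $p$ does not split, $R(\chi)$ is thus a determinant with four algebraically independent entries. If $p$ splits, then $\cL=-\Log p$ comes from a non-zero vector fixed by $\Delta$. So $\cL$ is transcendental over the field generated by all the $l_j(\xi)$. Its square occurs in $R(\chi)$ with coefficient $l_1(\varepsilon)l_2(\varepsilon)\neq0$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{P1}

\subsection{Module theory}
The next lemma needs no hypothesis on characteristic polynomials. By Lemma \ref{cyc}, it applies to $X$.

\begin{lem}\label{free}
Let $Z$ be a finitely generated $\Lambda$-module such that $Z/SZ$ is $\Z_p$-free of finite rank $r$. Then $Z$ has no non-trivial pseudo-null submodule if and only if $Z[S]=0$. In that case $Z$ is presented by a square matrix over $\Lambda$.
\end{lem}

\begin{proof}
By Nakayama's lemma there is a surjection $\Z_p[[S]]^r\to Z$ which is bijective modulo $S$. In particular $Z[S]$ is finitely generated over $\Z_p$, hence pseudo-null. Suppose that $Z[S]=0$. The snake lemma shows that the kernel $J$ of the surjection satisfies $J=SJ$, so $J=0$. Let $\Theta$ be the matrix of $T$ on the free $\Z_p[[S]]$-module $Z$. Then $T-\Theta$ presents $Z$ over $\Lambda$, and (M2) applies.
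\end{proof}

We call a finitely generated $\Lambda$-module $Z$ \emph{negligible} if it is pseudo-null and $Z(\chi)=0$ for all $\chi$ of finite order. This is a condition on $\Supp Z$. So it passes to submodules, quotients and extensions.

\begin{lem}\label{neg}
If $Z$ is negligible, then $\varinjlim_UZ_U=0$. Here $U$ runs over the open subgroups of $G$, and $Z_U\to Z_{U'}$ is multiplication by $\sum_{g\in U/U'}g$.
\end{lem}

\begin{proof}
The limit is a right exact functor of $Z$. So we may assume that $Z=\Lambda/\q$ is a domain of dimension at most one. Let $u,u'$ be a basis of $U$. If $Z$ is infinite, then $U$ acts non-trivially on it, for otherwise $\q$ would be some $\q_\chi$. So in any case we may assume that $Z/(u-1)Z$ is finite. Then $\nu_n(u')Z\subset(u-1)Z$ for large $n$. Hence $\nu_n(u)\nu_n(u')Z\subset(u^{p^n}-1)Z$, and the map $Z_U\to Z_{U^{p^n}}$ is zero.
\end{proof}

\subsection{From capitulation to pseudo-null submodules}

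\begin{prop}\label{nofin}
Suppose that $X$ has no non-trivial pseudo-null submodule. Let $M_\infty/M_0$ be $K_{\infty,b}/K_{0,b}$ or $K_{a,\infty}/K_{a,0}$, with $a,b$ finite. Then $X_{M_\infty}$ has no non-trivial finite submodule.
\end{prop}

\begin{proof}
\emph{Split case.} By symmetry we may assume that $M_\infty=K_{\infty,b}=K_{0,b}N_\infty$. By Theorem \ref{known}(4),
\[
M_\p(M_\infty)\subset M_\p(\wk)=L_{\wk}.
\]
The primes above $\p$ are unramified in $\wk/M_\infty$, hence in $L_{\wk}/M_\infty$. So $M_\p(M_\infty)=L_{M_\infty}$, and Theorem \ref{known}(3) applies.

\emph{Non-split case.} The kernel of $X\to X'_{\wk}$ is pseudo-null, hence zero. By \eqref{H2}, $Y/X$ is the augmentation ideal of $\Z_p[G/G_0]$. It has no $S$-torsion, since $\sigma$ generates $G/G_0$. Also $X[S]=0$ by Lemma \ref{free}. Hence $Y[S]=0$.

In each layer of the cyclotomic $\Z_p$-extension of $\Q$, the prime above $p$ is principal. So the square of the prime above $p$ is principal in each layer of $k_\infty^c$. By \eqref{H2} and \eqref{desc}, $Y/SY=X'_{k_\infty^c}=X_{k_\infty^c}$, which is $\Z_p$-free of finite rank. Lemma \ref{free} now shows that $Y$ is presented by a square matrix.

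By \eqref{desc}, the same holds for $Y_{M_\infty}$ over $\Z_p[[\Gal(M_\infty/k)]]$. This ring is free of finite rank over $\Z_p[[\Gal(M_\infty/M_0)]]$, and $Y_{M_\infty}$ is torsion over the latter ring by \eqref{H2}. By (M2), $Y_{M_\infty}$ has no non-trivial finite submodule, and so neither has $X'_{M_\infty}$. Finally, the primes above $p$ are totally ramified in $\wk/M_\infty$ and split completely in $L_{\wk}/\wk$. So they have residue degree one in $L_{\wk}/M_\infty$, and $X_{M_\infty}=X'_{M_\infty}$.
\end{proof}

\begin{proof}[Proof of {\rm(3)}$\Rightarrow${\rm(1)} in Theorem \ref{main}]
Suppose that (1) fails. By Proposition \ref{nofin} and Lemma \ref{Zp}(2), both maps
\[
A_{K_{n,n}}\to A_{K_{r,n}}\to A_{K_{r,r}}
\]
are injective for all $r\geq n$. Since $\wk=\bigcup_rK_r$, we get $\Capit(K_n)=0$.
\end{proof}

\subsection{From pseudo-null submodules to capitulation}
Let $P$ be the largest negligible submodule of $X$.

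\begin{lem}\label{P}
The elements $S$ and $\nu_1(y)$ act injectively on $X/P$. If $X$ has a non-trivial pseudo-null submodule, then $P\neq0$.
\end{lem}

\begin{proof}
Let $\theta$ be $S$ or $\nu_1(y)$. We claim that $X/\theta X$ is negligible. The module $X/SX$ is finitely generated over $\Z_p$. By Lemma \ref{Zp}(1) for $\wk/K_{\infty,0}$, the module $X/\nu_1(y)X$ is a quotient of $X_{K_{\infty,1}}$, which is finitely generated and torsion over $\Z_p[[\langle x\rangle]]$. So both are pseudo-null. A non-trivial character $\chi$ of $\Gal(F/k)$ has $\chi(\sigma)\neq1$ and $\chi(y)=1$, so $\chi(\theta)\neq0$. The claim now follows from Proposition \ref{supp}.

The support of $(X/P)[\theta]$ lies in $\Supp(X/\theta X)$. So $(X/P)[\theta]$ is negligible, and it is zero by the maximality of $P$. If $P=0$, then $X[S]=0$, and Lemma \ref{free} gives the last assertion.
\end{proof}

\begin{lem}\label{V}
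Let $M_\infty/M_0$ be a $\Z_p$-extension inside $\wk$, with $M_0/k$ finite. Let $\overline{P}$ be the image of $P$ in $X_{M_\infty}$, and let $V/\overline{P}$ be the maximal finite submodule of $X_{M_\infty}/\overline{P}$. Then the image of $V$ in $A_{M_n}$ lies in $\Capit(M_n)$ for all $n$.
\end{lem}

\begin{proof}
For every finite $M/k$ inside $\wk$, the map $P\to A_M\to A_{\wk}$ factors through $\varinjlim_UP_U$. So it is zero by Lemma \ref{neg}. Let $\gamma$ generate $\Gal(M_\infty/M_0)$, and let $\xi\in V$. For large $r$, the element $\xi'=(\nu_r(\gamma)/\nu_n(\gamma))\xi$ lies in $\overline{P}$. The image of $\xi$ in $A_{M_n}$ lifts to the image of $\xi'$ in $A_{M_r}$, and this class capitulates in $\wk$.
\end{proof}

\begin{proof}[Proof of {\rm(1)}$\Rightarrow${\rm(2)} in Theorem \ref{main}]
Apply Lemma \ref{V} to $M_\infty=K_{\infty,1}$ and $M_0=K_{0,1}$, so that $M_1=K_1$. The kernel of $X\to X_{M_\infty}$ lies in $\nu_1(y)X$ by Lemma \ref{Zp}(1). By Lemma \ref{P} and Nakayama's lemma,
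\[
P\cap\nu_1(y)X=\nu_1(y)P\neq P .
\]
Hence $V\neq0$.

Likewise, the kernel of $X_{M_\infty}\to A_{K_1}$ lies in $\nu_1(x)X_{M_\infty}$, which therefore has finite index. The module $X_{M_\infty}/V$ has no non-trivial finite submodule, so $\nu_1(x)$ is injective on it by (M1). Thus
\[
V\cap\nu_1(x)X_{M_\infty}=\nu_1(x)V\neq V .
\]
So $V$ has non-zero image in $A_{K_1}$, and this image lies in $\Capit(K_1)$.
\end{proof}

The implication (2)$\Rightarrow$(3) is trivial, so Theorem \ref{main} is proved.

\section{Proof of Theorem \ref{base}}\label{P2}

\subsection{Sufficiency}
In this subsection we assume that $X$ has no non-trivial pseudo-null submodule. We show that (a), (b) and (c) all fail.

\emph{Condition} (c). By the structure theorem, $X$ embeds in an elementary module with characteristic ideal $(f)$. So $fX=0$. If $\chi\neq1$ is a character of $\Gal(F/k)$, then $X(\chi)\neq0$ by Proposition \ref{supp}. Hence $\chi(f)=0$, and $R(\chi)=0$ by Proposition \ref{zero}.

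\emph{Condition} (b). By Theorem \ref{main}, $\Capit(K_0)=0$. So $\Capit(k)$ is the kernel of $A_k\to A_{K_0}$. Since $K_0/k$ is cyclic and unramified, this kernel is isomorphic to $H^1(\Gal(K_0/k),\mathcal{O}_{K_0}^\times)$. By the Herbrand quotient of the units, its order is
\[
[K_0:k]\cdot[\mathcal{O}_k^\times:N_{K_0/k}\mathcal{O}_{K_0}^\times].
\]
The second factor is $1$. Indeed, $\mathcal{O}_k^\times$ has order prime to $p$ unless $p=3$ and $k=\Q(\sqrt{-3})$, and then $K_0=k$.

\emph{Condition} (a). Let $p$ split. We first claim that $G_0\subset D_\p$. Otherwise there is a character $\chi$ of $G/D_\p$ which is non-trivial on $I_\ps$. By Lemma \ref{cchi}, $C_\chi\wk/\wk$ is unramified above $\p$ but ramified above $\ps$. This contradicts $M_\ps(\wk)=L_{\wk}$, which holds by Theorem \ref{known}(4).

Next we claim that the $p$-part of $m$ is $[D_\p:G_0]$. Put $\Gamma=\Gal(N_\infty/K_0)$. The group $(X_{N_\infty})_\Gamma$ is a quotient of $\Gal(M_\p(K_0)/N_\infty)$, which is finite by Theorem \ref{known}(2). By (M1) and Proposition \ref{nofin}, $(X_{N_\infty})^\Gamma=0$. The primes above $\p$ are totally ramified in $N_\infty/K_0$. So their Frobenius elements in $X_{N_\infty}$ are fixed by $\Gamma$, hence trivial. Thus $\p$ has the same residue degree in $L_{N_\infty}/k$ as in $K_0/k$, namely $[D_\p:G_0]$. Since $K_0\subset L_k\subset L_{N_\infty}$, this is also its residue degree in $L_k/k$. The latter is the $p$-part of $m$.

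The group $D_\p/I_\p\cong\Z_p$ is generated by the Frobenius element, and $\rec_\p(\pi)$ is its $m$-th power. By the two claims, $\rec_\p(\pi)$ generates $G_0/I_\p$. By \eqref{recpi}, $\rec_\ps(\pi)$ generates $I_\ps$. So $\pi^{p-1}$ generates $U_\ps$, which means that $\pi^{p-1}\not\equiv1\pmod{\ps^2}$.

\subsection{Necessity}

\begin{lem}\label{normal}
If $p$ splits and {\rm(a)} fails, then $D_\p=D_\ps\supset G_0$.
\end{lem}

\begin{proof}
The element $\rec_\ps(\pi)$ generates $I_\ps$, and it lies in $D_\p$ by \eqref{recpi}. So $D_\p\supset G_0$. Complex conjugation carries $D_\p$ to $D_\ps$, and it preserves every subgroup of $G$ containing $G_0$.
\end{proof}

\begin{lem}\label{coinv}
If $D_v=G$ for all $v\mid p$, then $X_G\to A_k$ is injective with image $\Gal(L_k/K_0)$.
\end{lem}

\begin{proof}
Some subgroup of $\cG$ maps isomorphically onto $G$: a decomposition group above $p$ if $p$ splits, and an inertia group otherwise. So $\cG^{\mathrm{ab}}\cong X_G\times G$. The group $A_k$ is the quotient of $\cG^{\mathrm{ab}}$ by the subgroup generated by the inertia groups. This subgroup injects into $G$, because either there is one prime above $p$ or $I_\p\cap I_\ps=1$. So it meets $X_G$ trivially. The image of $X$ in $\Gal(L_k/k)$ is $\Gal(L_k/L_k\cap\wk)$.
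\end{proof}

Now suppose that $F=k$, that (a) fails, and that $X$ has a non-trivial pseudo-null submodule. We prove (b). We have $D_v=G$ for all $v\mid p$; in the split case this follows from Lemma \ref{normal}.

Apply Lemma \ref{V} to $k_\infty^c/k$. By Lemma \ref{cyc}, $X/SX$ is a submodule of $X_{k_\infty^c}$ with quotient $\Z_p$ or $0$. So $V\subset X/SX$. By Lemma \ref{P}, $P\cap SX=SP\neq P$, so $V\neq0$. The module $(X/SX)/V$ has no non-trivial finite submodule, and $X_G$ is finite. By (M1), $T$ acts injectively on $(X/SX)/V$. Hence the non-zero group $V/TV$ injects into $X_G$. Lemmas \ref{V} and \ref{coinv} now give
\[
\Capit(k)\cap\Gal(L_k/K_0)\neq0 .
\]

It remains to show that $\Capit(k)$ maps onto $\Gal(K_0/k)$. If $p$ does not split, then $K_0=F=k$. If $p$ splits, the class of $\p$ generates $\Gal(K_0/k)$, and we show that its $p$-part capitulates. The layer $N_n$ of $N_\infty/k$ has a unique prime $\p_n$ above $\p$. For $n\geq s$, the classes of the $\p_n$ form an element of $X_{N_\infty}$ fixed by $\Gal(N_\infty/k)$. The coinvariants of $X_{N_\infty}$ are finite, since $M_\p(k)/N_\infty$ is finite. By (M1) this element has finite order. Since $\p\mathcal{O}_{N_n}=\p_n^{p^{n-s}}$, the class of $\p$ is trivial in $A_{N_n}$ for large $n$. This proves Theorem \ref{base}.

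\begin{proof}[Proof of Corollary \ref{corMu}]
If $D_\p$ is not normal in $\Gal(\wk/\Q)$, then $D_\p\neq D_\ps$, and (a) holds by Lemma \ref{normal}. This proves the second assertion.

Now assume (i), and let $k$ not be $p$-split $p$-rational. By Theorem \ref{known}(5), $X_{N_\infty}$ is finite, so $\nu_n(x)$ kills it for large $n$. By Lemma \ref{Zp}(1), $A_{K_0}$ capitulates in $N_\infty$. So $\Capit(k)=A_k$. If (a) or (b) holds, we are done. Otherwise $L_k=K_0\subset\wk$, and $\wk^{D_\p}\subset L_k$ by Lemma \ref{normal}. Since $k$ is not $p$-split $p$-rational, $D_\p=D_\ps=G$. Then $X_G=0$ by Lemma \ref{coinv}, and so $X=0$.
\end{proof}

\section{Proof of Theorems \ref{GGC1} and \ref{GGC2}}\label{P3}

We write $\Phi_{p^i}$ for the $p^i$-th cyclotomic polynomial.

\begin{prop}\label{fN}
Suppose that $p$ splits and that $\lambda(N_\infty/k)=0$. Let $\gamma$ generate $\Gal(N_\infty/k)$. Up to a unit, the image of $f$ in $\Z_p[[\Gal(N_\infty/k)]]$ is $\prod_{i\in\mathcal{I}}\Phi_{p^i}(\gamma)$ for some set $\mathcal{I}$ of integers $i$ with $1<p^i\leq[F:k]$. Moreover, $R(\chi)=0$ for every character $\chi$ of $\Gal(F/k)$ of order $p^i$ with $i\in\mathcal{I}$.
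\end{prop}

\begin{proof}
Let $M$ be the maximal abelian extension of $N_\infty$ in $L_{\wk}$. Then $\Gal(M/\wk)=X/(y-1)X$. For each prime of $N_\infty$ above $\ps$, the inertia group in $\Gal(M/N_\infty)$ maps isomorphically onto $\langle y\rangle$. Sending the prime to the element of its inertia group which lifts $y$, we get a $\Lambda$-homomorphism
\[
\Z_p[G/D_\ps]\to\Gal(M/N_\infty).
\]
Its cokernel is $X_{N_\infty}$, which is finite by Theorem \ref{known}(5). Its composite with the projection to $\langle y\rangle\cong\Z_p$ is the augmentation. Hence the augmentation ideal maps to $X/(y-1)X$ with finite cokernel.

So the characteristic ideal of $X/(y-1)X$ divides $\nu_e(\gamma)=\prod_{i=1}^{e}\Phi_{p^i}(\gamma)$, where $p^e=[G:D_\ps]$. By (M3), so does the image of $f$. If $\Phi_{p^i}(\gamma)$ divides this image, then $\chi(f)=0$ for the characters $\chi$ of $\Gal(N_\infty/k)$ of order $p^i$. Now apply Proposition \ref{zero}.
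\end{proof}

Note that $f$ is a unit if and only if $\mathcal{I}$ is empty, since $\Lambda$ is local.

\begin{proof}[Proof of Theorem \ref{GGC1}]
The split case follows from Proposition \ref{fN}. Suppose that $p$ does not split, and that $A_k$ capitulates in the layer $k_n$ of a $\Z_p$-extension $k_\infty/k$ with generator $\gamma$. Put $Z=Y_{k_\infty}$. By \eqref{H2} and \eqref{desc},
\[
Z/(\gamma-1)Z=Y_k=A_k,\qquad Z/(\gamma^{p^n}-1)Z=Y_{k_n}.
\]
The restriction map $Y_k\to Y_{k_n}$ is multiplication by $\nu_n(\gamma)$. It is also induced by the lifting of ideal classes, so it is zero. Thus $\nu_n(\gamma)Z\subset(\gamma-1)\nu_n(\gamma)Z$, and $\nu_n(\gamma)Z=0$ by Nakayama's lemma.

By (M3), the image of $f$ in $\Z_p[[\Gal(k_\infty/k)]]$ divides a power of $\nu_n(\gamma)$. If $f$ were not a unit, we would have $\chi(f)=0$ for some $\chi$ of finite order. By Proposition \ref{zero} this contradicts the hypothesis.
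\end{proof}

\begin{proof}[Proof of Theorem \ref{GGC2}]
Suppose that $f$ is not a unit. We show that (1) and (2) both fail.

(1) Write $G=\langle y\rangle\times\Gamma$ with $\Gamma\cong\Gal(N_\infty/k)$. Put $\Omega=\Lambda/(\nu_1(y))\cong\Z_p[\zeta_p][[\Gamma]]$. The images of $f$ in $\Omega$ and in $\Z_p[[\Gamma]]$ have the same reduction in $\mathbb{F}_p[[\Gamma]]$. By Proposition \ref{fN}, they have a common finite Weierstrass degree $\delta\geq p-1$. By Lemma \ref{Zp}(1), $X\otimes_\Lambda\Omega$ is a quotient of $X_{H_\infty}$, so it is $\Omega$-torsion. By (M3),
\[
\lambda(H_\infty/H)\geq\dim_{\Q_p}\bigl((X\otimes_\Lambda\Omega)\otimes_{\Z_p}\Q_p\bigr)\geq(p-1)\delta\geq(p-1)^2 .
\]

(2) By Lemma \ref{cyc} and (M3), $f(0,T)$ divides $h(T)/T$. Since $f(0,T)$ is not a unit, some monic irreducible factor $g$ of $h(T)/T$ divides it. By Proposition \ref{fN},
\[
\ord_pg(0)\leq\ord_pf(0,0)=\#\mathcal{I}\leq\ord_p[F:k].
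\]

Finally, $X_{H_\infty}\to X_{N_\infty}$ is surjective. So $\lambda(H_\infty/H)=0$ implies $\lambda(N_\infty/k)=0$, and then (1) applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corAI}]
Part (1) follows from Theorem \ref{GGC1} and Proposition \ref{AIreg}. By the same proposition, (c) holds whenever $F\neq k$. If $F=k$ and (a) fails, then $D_v=G$ for all $v\mid p$, by Lemma \ref{normal} in the split case. So Theorem \ref{base} gives (2), and shows that weak GGC can fail only if $F=k$ and (a) fails.

In that case Lemma \ref{coinv} shows that $X\neq0$ if and only if $\#A_k>[K_0:k]$. By Theorem \ref{base} and Hilbert's Theorem 94, $X$ has no non-trivial pseudo-null submodule if and only if $\#\Capit(k)=[K_0:k]$. This proves (3).
\end{proof}

\section{Examples}\label{Exs}

Condition (a) can be checked in families, without computing any class group or Iwasawa invariant.

\begin{prop}\label{family}
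Let $n\geq2$, and let $a$ be an integer with
\[
a^2<4p^n,\qquad a^{p-1}\equiv1\pmod{p^{2+\ord_pn}}.
\]
Put $k=\Q(\sqrt{a^2-4p^n})$. Then $X$ has a non-trivial pseudo-null submodule. If $a=1$, then $p^{\ord_pn}$ divides the class number of $k$.
\end{prop}

\begin{proof}
Since $a^2-4p^n$ is a non-zero square modulo $p$, the prime $p$ splits. Put $\alpha=(a+\sqrt{a^2-4p^n})/2$. It has norm $p^n$ and trace $a$, so we may assume that $(\alpha)=\p^n$. Then $\alpha\equiv a\pmod{\ps^n}$. The roots of unity in $k$ have order dividing $p-1$, so $\alpha^{p-1}=(\pi^{p-1})^{n/m}$. Since $n\geq2+\ord_pn$, we obtain
\[
\ord_\ps(\pi^{p-1}-1)+\ord_p(n/m)=\ord_\ps(\alpha^{p-1}-1)\geq2+\ord_pn .
\]
So (a) holds, and Theorem \ref{base} applies.

Let $a=1$, and suppose that $p$ divides $n/m$. Then $\alpha=\beta^p$ with $(\beta)=\p^{n/p}$. The trace of $\beta$ divides that of $\alpha$ and is congruent to it modulo $p$, so it equals $1$. Hence $\ord_\ps(\beta-1)=n/p$, and $n=\ord_\ps(\alpha-1)=n/p+1$. This is impossible. Therefore $\ord_pm=\ord_pn$.
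\end{proof}

Thus, for each odd $p$, weak GGC holds with $X\neq0$ for all the fields $\Q(\sqrt{1-4p^n})$ with $n\geq2$. The $p$-parts of their class numbers are unbounded.

\begin{Ex}\label{ex}
Let $p=3$ and $a=1$. For $n=5$ we get $\Q(\sqrt{-971})$, which is treated in \cite[\S7]{Mu} by a computation of its Iwasawa polynomial. For $n=2$ we get $\Q(\sqrt{-35})$, of class number $2$. Here $K_0=k$ and $\Capit(K_0)=0$, although $X$ has a non-trivial pseudo-null submodule. So $K_1$ cannot be replaced by $K_0$ in Theorem \ref{main}.
\end{Ex}

\begin{thebibliography}{99}

\bibitem{An}
\emph{The pro-$p$ anabelian geometry of number fields with a complex prime}, preprint (2026), arXiv:2612.29355.

\bibitem{BD}
A. Betina and M. Dimitrov, \emph{Geometry of the eigencurve at CM points and trivial zeros of Katz $p$-adic $L$-functions}, Adv. Math. 384 (2021); arXiv:1907.09422.

\bibitem{Br}
A. Brumer, \emph{On the units of algebraic number fields}, Mathematika 14 (1967), 121--124.

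\bibitem{CH}
M. Chida and M.-L. Hsieh, \emph{The derivative formula of $p$-adic $L$-functions for imaginary quadratic fields at trivial zeros}, arXiv:2205.14711.

\bibitem{FW}
B. Ferrero and L. C. Washington, \emph{The Iwasawa invariant $\mu_p$ vanishes for abelian number fields}, Ann. of Math. 109 (1979), 377--395.

\bibitem{Fu14}
S. Fujii, \emph{On restricted ramifications and pseudo-null submodules of Iwasawa modules for $\Z_p^2$-extensions}, J. Ramanujan Math. Soc. 29 (2014), 295--305.

\bibitem{Fu20}
S. Fujii, \emph{Some remarks on finite submodules of the unramified Iwasawa module of totally real fields}, Proc. Japan Acad. Ser. A 96 (2020), no.~9.

\bibitem{Fu24}
S. Fujii, \emph{On capitulations and pseudo-null submodules in certain $\Z_p^d$-extensions}, arXiv:2406.03759.

\bibitem{Gi}
R. Gillard, \emph{Fonctions $L$ $p$-adiques des corps quadratiques imaginaires et de leurs extensions ab\'eliennes}, J. Reine Angew. Math. 358 (1985), 76--91.

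\bibitem{Go}
R. Gold, \emph{The nontriviality of certain $\Z_l$-extensions}, J. Number Theory 6 (1974), 369--373.

\bibitem{Gr73}
R. Greenberg, \emph{The Iwasawa invariants of $\Gamma$-extensions of a fixed number field}, Amer. J. Math. 95 (1973), 204--214.

\bibitem{Gr78}
R. Greenberg, \emph{On the structure of certain Galois groups}, Invent. Math. 47 (1978), 85--99.

\bibitem{Gr01}
R. Greenberg, \emph{Iwasawa theory---past and present}, Adv. Stud. Pure Math. 30 (2001), 335--385.

\bibitem{Lim}
M. F. Lim, \emph{On capitulations of even $K$-groups and pseudo-null submodules in $\Z_p^d$-extensions}, arXiv:2607.07328.

\bibitem{Mi}
J. Minardi, \emph{Iwasawa modules for $\Z_p^d$-extensions of algebraic number fields}, thesis, University of Washington, 1986.

\bibitem{Mu}
K. Murakami, \emph{Weak Greenberg's generalized conjecture for imaginary quadratic fields}, arXiv:2010.04988. Our statements and numbering refer to this preprint; a journal version appeared in J. Number Theory (2023).

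\bibitem{NSW}
J. Neukirch, A. Schmidt and K. Wingberg, \emph{Cohomology of number fields}, 2nd ed., Springer, 2008.

\bibitem{Ng}
T. Nguyen Quang Do, \emph{Sur la conjecture faible de Greenberg dans le cas ab\'elien $p$-d\'ecompos\'e}, Int. J. Number Theory 2 (2006), 49--64.

\bibitem{OAI}
OpenAI, \emph{Algebraic independence of $p$-adic logarithms}, preprint (2026), as cited in \cite{An}.

\bibitem{OV}
H. Oukhaba and S. Vigui\'e, \emph{On the $\mu$-invariant of Katz $p$-adic $L$ functions attached to imaginary quadratic fields}, Forum Math. 28 (2016); arXiv:1311.3565.

\bibitem{Oz95}
M. Ozaki, \emph{A note on the capitulation in $\Z_p$-extensions}, Proc. Japan Acad. Ser. A 71 (1995), 218--219.

\bibitem{Oz01}
M. Ozaki, \emph{Iwasawa invariants of $\Z_p$-extensions over an imaginary quadratic field}, Adv. Stud. Pure Math. 30 (2001), 387--399.

\bibitem{Sa}
J. W. Sands, \emph{On the non-triviality of the basic Iwasawa $\lambda$-invariant for an infinitude of imaginary quadratic fields}, Acta Arith. 65 (1993), 243--248.

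\bibitem{Sch}
L. Schneps, \emph{On the $\mu$-invariant of $p$-adic $L$-functions attached to elliptic curves with complex multiplication}, J. Number Theory 25 (1987), 20--33.

\bibitem{Wa}
L. C. Washington, \emph{Introduction to cyclotomic fields}, 2nd ed., Springer, 1997.

\bibitem{Wi}
K. Wingberg, \emph{Free pro-$p$ extensions of number fields}, preprint.

\bibitem{Ya}
T. Yanagisawa, \emph{On finiteness properties of the unramified Iwasawa module of a $\Z_p$-extension with restricted ramification}, arXiv:2606.22324.

\end{thebibliography}

\end{document}
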